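\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\wk}{\mathrm{weak}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dini}{\mathrm{Dini}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Extrapolation from weighted BMO by level sets]{Extrapolation from weighted BMO, one level set at a time}
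\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nieraeth and Rey on extrapolation from weighted BMO to Banach function spaces, and of their weighted BMO estimates for singular integrals. Both rest on one Calder\'on--Zygmund decomposition of a level set, followed by Tonelli's theorem.
\end{abstract}

\keywords{BMO, Muckenhoupt weights, Banach function spaces, Fefferman--Stein inequality, extrapolation, singular integrals}
\subjclass[2020]{42B20, 42B25, 46E30}

\maketitle

\section{Introduction}

The Hilbert transform $H$ maps $L^\infty$ into $\BMO$, and Muckenhoupt and Wheeden \cite{MW} found the weighted forms of this fact. One of their results is that
\[
\|w\|_{L^\infty(I)}\frac1{|I|}\int_I|Hf-\langle Hf\rangle_I|\dd x\lesssim_w\|fw\|_{L^\infty}
\]
holds uniformly over intervals $I$ exactly when $w^{-1}\in A_1$. Harboure, Mac\'ias and Segovia \cite{HMS} showed that estimates of this kind imply boundedness on $L^p(v)$ for $1<p<\infty$ and $v\in A_p$. Quantitative versions appear in \cite{CPR} and, in the multilinear setting, in \cite{Ni}. Nieraeth and Rey \cite{NR} then replaced $L^p(v)$ by a Banach function space, and proved weighted $\BMO$ estimates for singular integrals with Dini kernels.

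The substance of their extrapolation theorem is a Fefferman--Stein inequality, which they quote from Lerner \cite{Le04,Le10b}. Inequalities of this type are usually proved by good-$\lambda$ estimates \cite{FS}, by rearrangements \cite{BS}, by an atomic decomposition of the dual function \cite[Chapter IV]{St}, or by sparse domination \cite{Le10a,LN}; see also the discussion in \cite{Le26}. Each of these methods links successive levels of a function or successive generations of stopping cubes. Sparse domination is also the tool used in \cite{NR} for singular integrals.

Our aim is to show that no such linking is needed: each level set can be estimated on its own. This gives a single short lemma from which both main theorems of \cite{NR} follow. Apart from it, we use only Lebesgue's differentiation theorem and the basic properties of Banach function spaces.

Here is the extrapolation theorem in its simplest form.

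\begin{TheoremLetter}\label{thm:A}
Let $T$ be an operator and let $\phi:[1,\infty)\to(0,\infty)$ be increasing. Assume that
\[
\|w\|_{L^\infty(Q)}\frac1{|Q|}\int_Q|Tf-\langle Tf\rangle_Q|\dd x\le\phi([w^{-1}]_{A_1})\|fw\|_{L^\infty(\R^d)}
\]
whenever $Q$ is a cube, $w^{-1}\in A_1$, and $fw$ is bounded with compact support. Let $X$ be a Banach function space such that $M$ is bounded on $X$ and on $X'$. Then for each compactly supported $f\in X$ there is a constant $c(f)$ with
\[
\|Tf-c(f)\|_X\le2^{d+6}\|M\|_{X'\to X'}\,\phi(2\|M\|_{X\to X})\|f\|_X.
\]
We have $c(f)=0$ if $Tf\in X$, or if $|\{|Tf|>\alpha\}|<\infty$ for all $\alpha>0$.
\end{TheoremLetter}

The complete statement is Theorem \ref{thm:extrap}. The constant $c(f)$ is not displayed in \cite{NR}, but it cannot be omitted, because the hypothesis does not see constants. Theorem \ref{thm:A} gives the inequality printed there in every case in which that inequality is true; see Remark \ref{rem:constant}.

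For the second theorem, let $T$ be a linear operator of weak type $(1,1)$ with a kernel $K$. This means that $Tf(x)=\int K(x,u)f(u)\dd u$ off the support of $f$, for compactly supported $f\in L^1(\R^d)$. We assume that
\begin{equation}\label{eq:smooth}
|K(x,u)-K(y,u)|\le\Omega\Bigl(\frac{|x-y|}{|x-u|}\Bigr)\frac1{|x-u|^d}\qquad\text{if }|x-u|>2|x-y|>0,
\end{equation}
where $\Omega:[0,\infty)\to[0,\infty)$ is increasing and subadditive, with $\Omega(0)=0<\Omega(1)$. As in \cite{NR}, set
\[
\|\Omega\|_{\Dini}:=\int_0^1\Omega(t)\frac{\mathrm dt}t,\qquad
[\sigma]_{B(\Omega)}:=\sup_Q\frac1{\langle\sigma\rangle_Q}\int_{Q^c}\Omega\Bigl(\frac{\ell(Q)}{|u-c_Q|}\Bigr)\frac{\sigma(u)}{|u-c_Q|^d}\dd u.
\]
We record the dependence on $T$ through $\kappa:=1+\|T\|_{L^1\to L^{1,\infty}}/\Omega(1)$.

\begin{TheoremLetter}\label{thm:B}
For such $T$, let $w^{-1}\in L^1_\loc(\R^d)$ and let $f$ be compactly supported with $\|fw\|_{L^\infty(\R^d)}\le1$. Then every cube $Q$ satisfies
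\begin{align*}
\frac1{|Q|}\int_Q|Tf-\langle Tf\rangle_Q|\dd x&\lesssim_d\kappa\bigl([1]_{B(\Omega)}+[w^{-1}]_{B(\Omega)}\bigr)[w^{-1}]_{A_\infty}\langle w^{-1}\rangle_Q,\\
\|w\|_{L^\infty(Q)}\frac1{|Q|}\int_Q|Tf-\langle Tf\rangle_Q|\dd x&\lesssim_d\kappa\|\Omega\|_{\Dini}[w^{-1}]_{A_1}[w^{-1}]_{A_\infty}.
\end{align*}
\end{TheoremLetter}

This is proved as Theorem \ref{thm:czo}. The second bound is stated in \cite[Theorem 4.4]{NR} with $[w^{-1}]_{A_1}^2$ in place of $[w^{-1}]_{A_1}$. Quantitative bounds of this type go back to \cite{CPR}, and we claim no priority for the smaller power.

The idea behind both proofs is the following. Cover $\{F>t\}$ by disjoint cubes in which this set and its complement each occupy a fixed proportion. If $F$ oscillates by at most $h$ on most of such a cube, then most of the cube lies in the strip $\{|F-t|\le h\}$. A point $x$ belongs to this strip for an interval of values of $t$ of length $2h(x)$, so it only remains to integrate in $t$.

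The resulting inequality, Lemma \ref{lem:level}, is essentially a local form of Lerner's \cite[Theorem 1]{Le04}; see also \cite{PT}. Our contribution is its proof, which we have not seen elsewhere. It is modelled on the proof of weighted Sobolev inequalities by the boxing inequality and the coarea formula, due to Meyers and Ziemer \cite{MZ}, with the strip in the role of the boundary of $\{F>t\}$. Recent uses of that method, including Calder\'on--Zygmund decompositions of level sets, are in \cite{MPW,BMOPR}. Cubes that see both large and small values of a function are also central to the John--Str\"omberg theorem \cite{Str,CSS}. The other two ingredients are standard, and we reproduce their proofs: Rubio de Francia's algorithm \cite{RdF}, used as in \cite{NR}, and the oscillation estimate of Jawerth and Torchinsky \cite{JT}.

\subsection*{Notation}
Functions are measurable, real-valued and finite almost everywhere; complex-valued $Tf$ can be treated through its real and imaginary parts. Cubes are half-open and axis-parallel. A cube $Q$ has center $c_Q$ and side length $\ell(Q)$, and $aQ$ is its concentric dilate. We put $g(E):=\int_Eg\dd x$, $\langle g\rangle_E:=g(E)/|E|$ and $Mg:=\sup_Q\langle|g|\rangle_Q\ind_Q$. The symbol $\lesssim_d$ hides a constant depending only on $d$. Throughout,
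\[
\lambda:=2^{-d-1}.
\]

\section{Preliminaries}

\subsection{Dyadic analysis}
The family $\D(Q)$ consists of $Q$ and all cubes obtained from it by repeated bisection. A \emph{median} of $F$ on $Q$ is a number $m$ such that each of the sets $\{x\in Q:F(x)>m\}$ and $\{x\in Q:F(x)<m\}$ has measure at most $|Q|/2$.

\subsection{Muckenhoupt weights}
A weight is a function that is positive almost everywhere. For a locally integrable weight $\sigma$, let
\[
[\sigma]_{A_1}:=\Bigl\|\frac{M\sigma}\sigma\Bigr\|_{L^\infty(\R^d)},\qquad
[\sigma]_{A_\infty}:=\sup_Q\frac1{\sigma(Q)}\int_QM(\sigma\ind_Q)\dd x.
\]
Both quantities are at least $1$. We write $\|f\|_{L^\infty_w}:=\|fw\|_{L^\infty(\R^d)}$.

\subsection{Weighted BMO spaces}
We use two measures of oscillation,
\[
o(F;Q):=\bigl\langle|F-\langle F\rangle_Q|\bigr\rangle_Q,\qquad
o_\wk(F;Q):=\frac1{|Q|}\inf_{b\in\R}\|F-b\|_{L^{1,\infty}(Q)}.
\]
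By Chebyshev's inequality and the triangle inequality,
\begin{equation}\label{eq:osc}
o_\wk(F;Q)\le o(F;Q)\le2\langle|F-b|\rangle_Q\qquad(b\in\R).
\end{equation}
The seminorms of \cite{NR} and the sharp maximal function are
\begin{gather*}
\|F\|_{\BMO^1_w}:=\sup_Q\frac{o(F;Q)}{\langle w^{-1}\rangle_Q},\qquad
\|F\|_{\BMO^\infty_w}:=\sup_Q\|w\|_{L^\infty(Q)}\,o(F;Q),\\
M^\sharp F:=\sup_Qo(F;Q)\ind_Q.
\end{gather*}
Replacing $o$ by $o_\wk$ defines $\|F\|_{\BMO^{\infty,\wk}_w}$ and $M^\sharp_\wk F$. If $w^{-1}\in A_1$, then $\|w\|_{L^\infty(Q)}^{-1}\le w^{-1}(x)$ at each Lebesgue point $x\in Q$ of $w^{-1}$. Hence, almost everywhere,
\begin{equation}\label{eq:pointwise}
M^\sharp F\le\|F\|_{\BMO^\infty_w}\,w^{-1},\qquad M^\sharp_\wk F\le\|F\|_{\BMO^{\infty,\wk}_w}\,w^{-1}.
\end{equation}

\subsection{Banach function spaces}
As in \cite{NR}, a Banach function space $X$ is a normed lattice ideal of functions on $\R^d$ with two further properties. First, $0\le f_n\uparrow f$ implies $\|f_n\|_X\uparrow\|f\|_X$, where functions outside $X$ have infinite norm. Second, each set of positive measure has a subset $E$ of positive measure with $\ind_E\in X$. The associate space $X'$ is normed by $\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int|fg|\dd x$.

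We need the following textbook facts \cite{Za,LoN}. The space $X$ is complete, Fatou's lemma $\|\liminf|f_n|\|_X\le\liminf\|f_n\|_X$ holds, and
\begin{equation}\label{eq:dual}
\|f\|_X=\sup_{\|g\|_{X'}\le1}\int|fg|\dd x\qquad\text{for all measurable }f.
\end{equation}
We call $X$ order-continuous if $X\ni f_n\downarrow0$ implies $\|f_n\|_X\to0$.

Let $S_0$ be the class of $F$ with $|\{|F|>\alpha\}|<\infty$ for all $\alpha>0$. We denote by $C_X$ and $C_{X,\wk}$ the best constants in
\[
\|F\|_X\le C_X\|M^\sharp F\|_X,\qquad\|F\|_X\le C_{X,\wk}\|M^\sharp_\wk F\|_X\qquad(F\in X\cap S_0).
\]
Their finiteness is not assumed; it is part of Proposition \ref{prop:FS}.

\section{Rubio de Francia extrapolation from weighted BMO}

We call $T$ \emph{(sub)linear} if $|Tf-Tg|\le|T(f-g)|$. This covers linear operators and the absolute value of any sublinear operator.

\begin{theorem}\label{thm:extrap}
Let $T$ be an operator and let $\phi:[1,\infty)\to(0,\infty)$ be increasing. Assume that
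\begin{equation}\label{eq:hyp}
\|Tf\|_{\BMO^{\infty,\wk}_w}\le\phi([w^{-1}]_{A_1})\|f\|_{L^\infty_w}
\end{equation}
whenever $w^{-1}\in A_1$ and $f\in L^\infty_w$ has compact support. Let $X$ be a Banach function space with $M$ bounded on $X$ and on $X'$, and put $N:=\|M\|_{X\to X}$.
\begin{enumerate}[(i)]
\item For each compactly supported $f\in X$ there is a unique constant $c(f)$ such that $Tf-c(f)\in X$, and
\[
\|Tf-c(f)\|_X\le2^{d+6}\|M\|_{X'\to X'}\,\phi(2N)\|f\|_X.
\]
\item If moreover $Tf\in S_0$, then $c(f)=0$ and $\|Tf\|_X\le2C_{X,\wk}\,\phi(2N)\|f\|_X$. If \eqref{eq:hyp} holds with $\BMO^\infty_w$ on the left, then $C_{X,\wk}$ can be replaced by $C_X$.
\item If $T$ is (sub)linear, $X$ is order-continuous and $c(f)=0$ for all compactly supported $f\in X$, then $T$ extends to $X$ with the same bounds.
\end{enumerate}
\end{theorem}

By \eqref{eq:osc}, the hypothesis of Theorem \ref{thm:A} implies \eqref{eq:hyp}, so Theorem \ref{thm:A} is a special case. The work is done by the next lemma.

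\begin{lemma}\label{lem:level}
Let $F$ and $h\ge0$ be functions on a cube $Q$, and let $m$ be a median of $F$ on $Q$. Assume that each $P\in\D(Q)$ has a measurable subset $G_P$ with
\begin{equation}\label{eq:good}
|P\setminus G_P|\le\lambda|P|\qquad\text{and}\qquad|F(x)-F(y)|\le h(x)\quad\text{for all }x,y\in G_P.
\end{equation}
Then, for every $g\ge0$,
\[
\int_Q|F-m|\,g\dd x\le\frac83\int_Qh\,Mg\dd x.
\]
\end{lemma}

\begin{proof}
Let $E_t:=\{x\in Q:F(x)>t\}$ for $t>m$ and $E_t:=\{x\in Q:F(x)<t\}$ for $t<m$. Then $|E_t|\le|Q|/2$.

Fix $t\ne m$ and consider the maximal cubes $P\in\D(Q)$ with $|E_t\cap P|>\lambda|P|$. They are disjoint, and they cover almost all of $E_t$ by Lebesgue's differentiation theorem. They also satisfy $|E_t\cap P|\le|P|/2$: this is clear if $P=Q$, and otherwise maximality gives $|E_t\cap P|\le\lambda2^d|P|=|P|/2$.

Thus $P\cap E_t$ and $P\setminus E_t$ both have measure greater than $\lambda|P|$, so $G_P$ meets both. For each $x\in G_P$ we can therefore find $y\in G_P$ such that $t$ lies between $F(x)$ and $F(y)$. By \eqref{eq:good},
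\[
G_P\subseteq A_t:=\{x\in Q:|F(x)-t|\le h(x)\}.
\]
Since $|G_P|\ge\frac34|P|$ and $Mg\ge\langle g\rangle_P$ on $P$, we obtain
\[
g(E_t)\le\sum_Pg(P)\le\frac43\sum_P\int_{G_P}Mg\dd x\le\frac43\int_{A_t}Mg\dd x.
\]
Now integrate over $t\in\R$. By Tonelli's theorem, the left-hand side becomes $\int_Q|F-m|\,g\dd x$ and the right-hand side becomes $\frac43\int_Q2h\,Mg\dd x$.
\end{proof}

Duality turns this into the Fefferman--Stein inequality in $X$.

\begin{proposition}\label{prop:FS}
Suppose that $M$ is bounded on $X'$ and that $M^\sharp_\wk F\in X$. Then there is a constant $c$, which is $0$ if $F\in S_0$, such that
\[
\|F-c\|_X\le B:=2^{d+5}\|M\|_{X'\to X'}\|M^\sharp_\wk F\|_X.
\]
In particular, $C_X\le C_{X,\wk}\le2^{d+5}\|M\|_{X'\to X'}$.
\end{proposition}

\begin{proof}
Given a cube $P$, put $a:=o_\wk(F;P)$ and choose $b$ with $\|F-b\|_{L^{1,\infty}(P)}\le2a|P|$. (If $a=0$, then $F$ is almost everywhere equal to a constant $b$ on $P$.) The set $G_P:=\{x\in P:|F(x)-b|\le2a/\lambda\}$ satisfies \eqref{eq:good} with $h:=2^{d+3}M^\sharp_\wk F$.

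Let $m_n$ be a median of $F$ on $Q_n:=[-n,n)^d$. By \eqref{eq:dual} and Lemma \ref{lem:level},
\[
\|(F-m_n)\ind_{Q_n}\|_X\le\frac83\sup_{\|g\|_{X'}\le1}\|h\|_X\|Mg\|_{X'}\le B.
\]
It follows that $|m_n-m_1|\,\|\ind_{Q_1}\|_X\le2B$. So a subsequence of $(m_n)$ converges to some $c$, and Fatou's lemma gives $\|F-c\|_X\le B$. If $F\in S_0$ and $\alpha>0$, then $|m_n|\le\alpha$ as soon as $|Q_n|>2|\{|F|>\alpha\}|$. Hence $c=0$ in that case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extrap}]
Let $f\in X$ be nonzero and compactly supported. With $M^0f:=|f|$, Rubio de Francia's function
\[
\sigma:=\sum_{k=0}^\infty\frac{M^kf}{(2N)^k}
\]
is positive and satisfies $|f|\le\sigma$, $\|\sigma\|_X\le2\|f\|_X$ and $M\sigma\le2N\sigma$. For $w:=\sigma^{-1}$ we thus have $[w^{-1}]_{A_1}\le2N$ and $\|f\|_{L^\infty_w}\le1$. By \eqref{eq:hyp} and \eqref{eq:pointwise}, $M^\sharp_\wk(Tf)\le\phi(2N)\sigma$, so
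\begin{equation}\label{eq:sharpT}
\|M^\sharp_\wk(Tf)\|_X\le2\phi(2N)\|f\|_X.
\end{equation}
For $f=0$ this follows from \eqref{eq:hyp} with $w=1$. Under the $\BMO^\infty_w$ hypothesis, the same argument gives \eqref{eq:sharpT} with $M^\sharp$.

Proposition \ref{prop:FS} now gives the estimate in (i). The constant is unique because $1\notin X$. Indeed, $1\in X$ would imply $X'\subseteq L^1(\R^d)$, whereas for $0\ne g\in X'$ the function $Mg\in X'$ is not integrable.

If $Tf\in S_0$, the proposition gives $c(f)=0$. Then $Tf\in X\cap S_0$, and (ii) follows from \eqref{eq:sharpT} and the definition of $C_{X,\wk}$ or $C_X$.

In (iii), the inequality $\|Tf-Tg\|_X\le\|T(f-g)\|_X$ shows that $T$ is Lipschitz on the compactly supported elements of $X$. These are dense by order-continuity, and $X$ is complete.
\end{proof}

\begin{remark}\label{rem:constant}
The linear operator $Tf:=(\int f\dd x)\ind_{\R^d}$ satisfies the hypothesis of Theorem \ref{thm:A} for every $\phi$, but $Tf\notin L^2(\R^d)$ when $\int f\dd x\ne0$. So \cite[Theorem 3.1]{NR} has to be read modulo constants or with a normalization. Its proof checks that $f\in S_0$ at a point where $Tf\in S_0$ is needed. Nothing else is lost: the inequality as printed forces $Tf\in X$, and then $c(f)=0$ by uniqueness.
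\end{remark}

\begin{remark}
For completeness, we show that the bounds in (ii) hold for $F:=Tf-c(f)$ without assuming $Tf\in S_0$, at the cost of a factor $2$. The cutoffs $\eta_n(x):=\min\{1,(2-\frac1n\log|x|)_+\}$ have compact support and increase to $1$. Since $\log|x|\in\BMO$, we have $\|\eta_n\|_{\BMO}\lesssim_d1/n$. The identity
\[
F\eta_n-b\langle\eta_n\rangle_Q=(F-b)\eta_n+b(\eta_n-\langle\eta_n\rangle_Q),
\]
with $b=\langle F\rangle_Q$, gives
\[
M^\sharp(F\eta_n)\le2M^\sharp F+8\|\eta_n\|_{\BMO}MF.
\]
The same estimate holds for $M^\sharp_\wk$. To see this, use $\|u+v\|_{L^{1,\infty}}\le2\|u\|_{L^{1,\infty}}+2\|v\|_{L^{1,\infty}}$, which also shows that any $|b|>4\langle|F|\rangle_Q$ does worse than $b=0$ in the definition of $o_\wk(F;Q)$. As $F\eta_n\in X\cap S_0$ and $MF\in X$, letting $n\to\infty$ yields $\|F\|_X\le2C_X\|M^\sharp F\|_X$ and its weak analogue. Now apply \eqref{eq:sharpT}.
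\end{remark}

\section{Weighted BMO estimates for singular integrals}

In this section $T$, $\Omega$ and $\kappa$ are as in Theorem \ref{thm:B}. We use repeatedly that $\Omega(st)\le\lceil s\rceil\Omega(t)$ for $s,t>0$, by monotonicity and subadditivity.

\begin{theorem}\label{thm:czo}
If $w^{-1}\in L^1_\loc(\R^d)$ and $f\in L^\infty_w$ has compact support, then
\begin{align}
\|Tf\|_{\BMO^1_w}&\lesssim_d\kappa\bigl([1]_{B(\Omega)}+[w^{-1}]_{B(\Omega)}\bigr)[w^{-1}]_{A_\infty}\|f\|_{L^\infty_w},\label{eq:czo1}\\
\|Tf\|_{\BMO^\infty_w}&\lesssim_d\kappa\|\Omega\|_{\Dini}[w^{-1}]_{A_1}[w^{-1}]_{A_\infty}\|f\|_{L^\infty_w}.\label{eq:czo2}
\end{align}
\end{theorem}

\begin{proof}
Put $\sigma:=w^{-1}$ and normalize so that $|f|\le\sigma$. In particular, $f\in L^1(\R^d)$. For a cube $P$ of side length $\ell$, let
\[
\tau(P):=\Omega(1)\langle\sigma\rangle_P+\int_{P^c}k_P\,\sigma\dd u,\qquad
k_P(u):=\Omega\Bigl(\frac\ell{|u-c_P|}\Bigr)\frac1{|u-c_P|^d}.
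\]
We first find $G_P\subseteq P$ with
\begin{equation}\label{eq:JT}
|P\setminus G_P|\le\lambda|P|\qquad\text{and}\qquad|Tf(x)-Tf(y)|\lesssim_d\kappa\,\tau(P)\quad(x,y\in G_P).
\end{equation}
Let $U$ be the ball of radius $3\sqrt d\,\ell$ about $c_P$, and split $f=f_1+f_2$ with $f_1:=f\ind_U$. For $x,y\in P$ and $u\notin U$ we have $|x-u|\ge\frac56|u-c_P|>2|x-y|$. Hence \eqref{eq:smooth} gives $|K(x,u)-K(y,u)|\lesssim_dk_P(u)$, and so
\[
|Tf_2(x)-Tf_2(y)|\lesssim_d\tau(P).
\]
On $U\setminus P$ we have $k_P\gtrsim_d\Omega(1)/|P|$, so that $\Omega(1)\sigma(U)/|P|\lesssim_d\tau(P)$. The weak type estimate therefore shows that
\[
|Tf_1|\le\|T\|_{L^1\to L^{1,\infty}}\frac{\sigma(U)}{\lambda|P|}\lesssim_d\kappa\,\tau(P)
\]
outside a set of measure at most $\lambda|P|$. Removing from $P$ this set, and the null set where $Tf\ne Tf_1+Tf_2$, proves \eqref{eq:JT}.

Fix a cube $Q$. By \eqref{eq:JT}, Lemma \ref{lem:level} with $g=1$, and \eqref{eq:osc},
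\begin{equation}\label{eq:master}
\int_Q|Tf-\langle Tf\rangle_Q|\dd x\lesssim_d\kappa\int_Q\sup_{P\in\D(Q)}\tau(P)\ind_P\dd x.
\end{equation}
The two estimates come from two ways of bounding $\tau(P)$.

The lower bound for $k_P$ on $U\setminus P$ shows that $\Omega(1)\lesssim_d[1]_{B(\Omega)}$. Hence, for $x\in P\in\D(Q)$,
\[
\tau(P)\le\bigl(\Omega(1)+[\sigma]_{B(\Omega)}\bigr)\langle\sigma\rangle_P\lesssim_d\bigl([1]_{B(\Omega)}+[\sigma]_{B(\Omega)}\bigr)M(\sigma\ind_Q)(x).
\]
Inserting this in \eqref{eq:master} gives \eqref{eq:czo1}, by the definition of $[\sigma]_{A_\infty}$.

Next, splitting $P^c$ into the sets $2^jP\setminus2^{j-1}P$ with $j\ge1$ gives, for $x\in P$,
\[
\tau(P)\lesssim_d\sum_{j=0}^\infty\Omega(2^{-j})\langle\sigma\rangle_{2^jP}\lesssim_d\|\Omega\|_{\Dini}M\sigma(x).
\]
A cube $R$ that meets $Q$ satisfies $R\subseteq3Q$ or $Q\subseteq3R$. Thus $M\sigma\le M(\sigma\ind_{3Q})+3^d\inf_QM\sigma$ on $Q$. Since $\langle\sigma\rangle_{3Q}\le\inf_QM\sigma$, it follows that
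\[
\frac1{|Q|}\int_QM\sigma\dd x\lesssim_d[\sigma]_{A_\infty}\inf_QM\sigma\le[\sigma]_{A_\infty}[\sigma]_{A_1}\essinf_Q\sigma.
\]
As $\essinf_Q\sigma=\|w\|_{L^\infty(Q)}^{-1}$, \eqref{eq:master} now yields \eqref{eq:czo2}.
\end{proof}

\begin{thebibliography}{BMOPR}

\bibitem[BS]{BS} C. Bennett and R. Sharpley, \emph{Weak-type inequalities for $H^p$ and BMO}, Proc. Sympos. Pure Math. 35, Part 1, Amer. Math. Soc., 1979, 201--229.

\bibitem[BMOPR]{BMOPR} S. Bortz, K. Moen, A. Olivo, C. P\'erez and E. Rela, \emph{Weighted Sobolev inequalities via the Meyers--Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates}, arXiv:2603.05382.

\bibitem[CPR]{CPR} A. Criado, C. P\'erez and I. P. Rivera-R\'ios, \emph{Sharp quantitative weighted BMO estimates and a new proof of the Harboure--Mac\'ias--Segovia's extrapolation theorem}, in New Trends in Applied Harmonic Analysis, Vol. 2, Birkh\"auser, 2019.

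\bibitem[CSS]{CSS} M. Cwikel, Y. Sagher and P. Shvartsman, \emph{A new look at the John--Nirenberg and John--Str\"omberg theorems for BMO. Lecture notes}, arXiv:1011.0766.

\bibitem[FS]{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem[HMS]{HMS} E. Harboure, R. A. Mac\'ias and C. Segovia, \emph{Extrapolation results for classes of weights}, Amer. J. Math. 110 (1988), 383--397.

\bibitem[JT]{JT} B. Jawerth and A. Torchinsky, \emph{Local sharp maximal functions}, J. Approx. Theory 43 (1985), 231--270.

\bibitem[Le04]{Le04} A. K. Lerner, \emph{Weighted norm inequalities for the local sharp maximal function}, J. Fourier Anal. Appl. 10 (2004), 465--474.

\bibitem[Le10a]{Le10a} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. Lond. Math. Soc. 42 (2010), 843--856.

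\bibitem[Le10b]{Le10b} A. K. Lerner, \emph{Some remarks on the Fefferman--Stein inequality}, J. Anal. Math. 112 (2010), 329--349.

\bibitem[Le26]{Le26} A. K. Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem[LN]{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.

\bibitem[LoN]{LoN} E. Lorist and Z. Nieraeth, \emph{Banach function spaces done right}, Indag. Math. 35 (2024), 247--268.

\bibitem[MZ]{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977), 1345--1360.

\bibitem[MW]{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Weighted bounded mean oscillation and the Hilbert transform}, Studia Math. 54 (1976), 221--237.

\bibitem[MPW]{MPW} K. Myyryl\"ainen, C. P\'erez and J. Weigt, \emph{Weighted fractional Poincar\'e inequalities via isoperimetric inequalities}, arXiv:2304.02681.

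\bibitem[Ni]{Ni} Z. Nieraeth, \emph{Quantitative estimates and extrapolation for multilinear weight classes}, Math. Ann. 375 (2019), 453--507.

\bibitem[NR]{NR} Z. Nieraeth and G. Rey, \emph{Weighted BMO estimates for singular integrals and endpoint extrapolation in Banach function spaces}, arXiv:2206.12975.

\bibitem[PT]{PT} J. Poelhuis and A. Torchinsky, \emph{Weighted local estimates for singular integral operators}, Trans. Amer. Math. Soc. 367 (2015), 7957--7998.

\bibitem[RdF]{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem[Str]{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. 28 (1979), 511--544.

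\bibitem[Za]{Za} A. C. Zaanen, \emph{Integration}, North-Holland, 1967.

\end{thebibliography}

\end{document}
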